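\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{introdef}{Definition}[section]
\newtheorem{problem}[introdef]{Problem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tree}{\operatorname{Tree}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fb}{\overline{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mtr}{\mathcal{M}_{\mathrm{tr}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fbb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fD}{\mathfrak{D}}
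\newcommand{\fI}{\mathfrak{I}}

\begin{document}

\title{A short proof of the complexity theorem for functional graphs of generalized cyclotomic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generalized cyclotomic mapping of index $d$ is a self-map of a finite field $\F_q$ that fixes $0$ and is monomial on each coset of the index $d$ subgroup of $\F_q^*$. Bors, Panario and Wang bounded the complexity of three tasks concerning its functional graph: parametrizing the cycles, tabulating the rooted trees, and describing a connected component. We give a short proof of their theorem. The trees come from one triangular system of linear equations, indexed by intersections of iterated images of the cosets. The cycles are found by lifting one prime at a time. The proof also improves the bounds: for fixed $d$, all three tasks take expected time polynomial in $\log q$ on a quantum computer for every $q$, and not only for most $q$.
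\end{abstract}

\section{Introduction}

A function $g$ from a finite set $X$ to itself defines a \emph{finite dynamical system}, whose states evolve by repeated application of $g$. Its behavior can be read from the \emph{functional graph} $\Gamma_g$, which has the elements of $X$ as vertices and one arc $x\to g(x)$ leaving each of them. A point is \emph{periodic} if it lies on a cycle, and \emph{transient} otherwise. For any $x\in X$, the rooted tree $\Tree(x)$ is formed by joining to the root $x$ the trees $\Tree(y)$ of all transient pre-images $y$ of $x$. A connected component of $\Gamma_g$ is a cycle with these trees planted on it. So one needs to know the cycles, the trees, and the order in which the trees occur along each cycle.

This has been worked out for several families of maps. Chou and Shparlinski \cite{CS} studied power maps modulo a prime, and Deng \cite{Deng} studied affine maps of finite cyclic groups. Oliveira and Brochero Mart\'inez \cite{OB} treated the maps $x^nh(x^{(q-1)/m})$ of $\F_q$ under a regularity condition. Bors, Panario and Wang \cite{BPW} dealt with the following class without any such condition; see \cite{BW,Tei} for the permutations in it.

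\begin{introdef}
Let $q>2$ be a prime power, $d\mid q-1$, $s=(q-1)/d$, and let $\omega$ be a primitive element of $\F_q$. Put $C=\langle\omega^d\rangle$, $C_i=\omega^iC$ for $0\le i<d$, and $C_d=\{0\}$. A \emph{generalized cyclotomic mapping of index $d$} is a function $f:\F_q\to\F_q$ with $f(0)=0$ and
\[
f(x)=a_ix^{r_i}\qquad(x\in C_i,\ 0\le i<d),
\]
where $a_i\in\F_q$ and $0\le r_i\le q-2$.
\end{introdef}

We fix such an $f$ throughout; the field $\F_2$ is omitted as trivial. Each $C_i$ is mapped into a single $C_{\fb(i)}$, and $\fb(i)=d$ if $i=d$ or $a_i=0$. For $i<d$ we identify $C_i$ with $\Z/s\Z$ through $z\mapsto\omega^{i+dz}$. If $a_i=\omega^{e_i}$, then $f$ acts on $C_i$ as an affine map $A_i$:
\begin{equation}\label{eq:affine}
\fb(i)=(e_i+r_ii)\bmod d,\qquad A_i(z)=r_iz+\frac{e_i+r_ii-\fb(i)}{d}.
\end{equation}

\begin{introdef}
A \emph{CRL-list} of $g:X\to X$ is a set of pairs $(r,l)$, one for each cycle of $g$, in which $r$ is a point of the cycle and $l$ is its length.
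\end{introdef}

The main theorem of \cite{BPW}, numbered 5.1.9 there, bounds the complexity of three problems: to parametrize a CRL-list of $f$, to compute a table of all trees (a \emph{partition-tree register}), and to describe the sequence of trees along a given cycle. We reprove it in Theorem \ref{thm:main} and Corollary \ref{cor:BPW}, for the same problems and in the same model, without using any result of \cite{BPW}. Let $\mu\ge1$ be the largest exponent in the prime factorization of $q-1$, and put
\[
W=d(\mu+2)^d.
\]
The bounds of \cite{BPW} for the last two problems are exponential in $d^2\mu$, so for fixed $d$ they are polynomial in $\log q$ only for most $q$. Ours are polynomial in $W$ and $\log q$, and $\mu\le\log_2q$.

The proof runs as follows.
\begin{enumerate}
\item The cycles of an affine map modulo $s$ are lifted along a chain of divisors of $s$, one prime at a time. Each step involves only an affine map of $\F_p$. This replaces the ten-case table for prime powers in \cite{BPW} and the recombination of the primes.
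\item The map $f$ commutes with non-empty intersections of the sets $f^k(C_j)$. Hence one triangular system counts the transient pre-images of every vertex. This replaces the theory of rigid procreation in \cite{BPW} and the separate recursions for transient cosets, periodic cosets and $0$.
\item Two iterated images of the same coset are nested or disjoint. Hence the system has at most $W$ unknowns.
\item The times at which a cycle visits a residue class are given by one discrete logarithm and one multiplicative order.
\end{enumerate}

Several ideas are borrowed. The reduction \eqref{eq:affine}, the congruences that control the trees, the counting of pre-images by inclusion and exclusion, and the approach to item 4 are all due to \cite{BPW}. Our Lemma \ref{lem:class}(2) takes the place of their Master Lemma. Lifting cycles by an affine return map is the method of desJardins and Zieve \cite{DZ} for polynomials modulo $p^n$; see also \cite{Nara}. Theorem \ref{thm:trees} says, in the language of \cite{GR}, that a certain partition is equitable. As in \cite{BPW}, trees are numbered from the leaves to the root by the method of \cite{AHU}. The outside results we use are fast arithmetic, Shor's algorithms and a primality test, all stated in Subsection \ref{ss:frame}.

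\section{Preparations}

\subsection{Classes and their images}

A \emph{class} is a set $xG$ with $x\in\F_q$ and $G$ a subgroup of $C$. Thus the classes are $\{0\}$ and, inside each $C_i$ with $i<d$, the solution sets of the congruences $z\equiv\fbb\pmod{\fa}$ with $\fa\mid s$. Such a class has $s/\fa$ elements. If $a_i\neq0$, its image in $C_{\fb(i)}$ is given by
\begin{equation}\label{eq:image}
z\equiv A_i(\fbb)\pmod{\gcd(r_i\fa,s)}.
\end{equation}

\begin{lemma}\label{lem:class}
Let $R$ and $R'$ be classes.
\begin{enumerate}
\item $f(R)$ is a class, and each of its points has exactly $|R|/|f(R)|$ pre-images in $R$.
\item If $R$ meets $R'$, then $R\cap R'$ is a class and $f(R\cap R')=f(R)\cap f(R')$.
\item If $R$ meets $R'$ and $|R|$ divides $|R'|$, then $R\subseteq R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $R=\{0\}$ is trivial, so let $R=xG\subseteq C_i$ with $i<d$. In (2) and (3) choose $x\in R\cap R'$, so that $R'=xG'$ and $R\cap R'=x(G\cap G')$. Statement (3) holds because $C$ is cyclic. If $a_i=0$, then (1) and (2) are clear. Otherwise $f(xy)=f(x)y^{r_i}$ for $y\in C$, and (1) holds because $y\mapsto y^{r_i}$ is a homomorphism. For (2) we need $(G\cap G')^{r_i}=G^{r_i}\cap (G')^{r_i}$. This can be checked in each Sylow subgroup of $C$ separately, and there one of the two groups contains the other.
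\end{proof}

\subsection{CRL-lists of affine maps}

\begin{lemma}\label{lem:return}
Let $g:X\to X$, $\overline g:Y\to Y$ and $\pi:X\to Y$ be maps of finite sets with $\pi\circ g=\overline g\circ\pi$. Let $\overline{\cL}$ be a CRL-list of $\overline g$, and for $(y,\ell)\in\overline{\cL}$ let $\cL_y$ be a CRL-list of $g^\ell$ on the fiber $\pi^{-1}(y)$. Then $\{(x,\ell l):(y,\ell)\in\overline{\cL},\ (x,l)\in\cL_y\}$ is a CRL-list of $g$.
\end{lemma}

\begin{proof}
A cycle of $g$ projects onto a cycle of $\overline g$, so it meets exactly one of these fibers. For $x\in\pi^{-1}(y)$, the point $g^k(x)$ lies in $\pi^{-1}(y)$ if and only if $\ell\mid k$. So $x$ is periodic under $g$ if and only if it is periodic under $g^\ell$. In that case its $g$-cycle meets the fiber in its $g^\ell$-cycle and is $\ell$ times as long.
\end{proof}

Let $p$ be a prime and, if $p$ is odd, let $\rho_p$ be a primitive root modulo $p$. The pairs $(t,\lambda)$ in the following table, indexed by $j$, form a CRL-list of the map $t\mapsto ut+v$ of $\F_p$.
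\begin{equation}\label{eq:table}
\begin{array}{l|l|l}
\text{case}&\text{range of }j&(t,\lambda)\\ \hline
u=0&j=0&(v,1)\\
u=1,\ v\ne0&j=0&(0,p)\\
u=1,\ v=0&0\le j\le p-1&(j,1)\\
u\ne0,1,\text{ of order }o&0\le j\le(p-1)/o&(v/(1-u),\,1)\text{ if }j=0\\
&&(v/(1-u)+\rho_p^{\,j},\,o)\text{ if }j\ge1
\end{array}
\end{equation}
The first three cases are obvious. In the last, moving the fixed point $v/(1-u)$ to $0$ turns the map into multiplication by $u$, whose cycles are $\{0\}$ and the cosets of $\langle u\rangle$.

\begin{proposition}\label{prop:lift}
Let $A(z)=az+b$ be an affine map of $\Z/s\Z$. Write $s=p_1\cdots p_K$ with primes $p_k$, not necessarily distinct, and put $n_k=p_1\cdots p_k$. Start from $(z_0,l_0)=(0,1)$. For $k=1,\dots,K$, put
\[
p=p_k,\qquad u=a^{l_{k-1}}\bmod p,\qquad v=\frac{A^{l_{k-1}}(z_{k-1})-z_{k-1}}{n_{k-1}}\bmod p,
\]
choose $j_k$ in the range given by \eqref{eq:table}, and with the corresponding pair $(t,\lambda)$ put
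\[
(z_k,l_k)=(z_{k-1}+n_{k-1}t,\ l_{k-1}\lambda).
\]
Then $(j_1,\dots,j_K)\mapsto(z_K,l_K)$ is a bijection from the set of possible choices onto a CRL-list of $A$. In the last case of \eqref{eq:table}, one has $o=\ord_p(a)/\gcd(\ord_p(a),l_{k-1})$.
\end{proposition}

\begin{proof}
We show by induction that $(j_1,\dots,j_k)\mapsto(z_k,l_k)$ is a bijection onto a CRL-list of $A$ modulo $n_k$. This is trivial for $k=0$. If it holds for $k-1$, then the fraction defining $v$ is an integer, and
\[
A^{l_{k-1}}(z_{k-1}+n_{k-1}t)\equiv z_{k-1}+n_{k-1}(ut+v)\pmod{n_k}.
\]
So $A^{l_{k-1}}$ acts as $t\mapsto ut+v$ on the fiber over $z_{k-1}$ of $\Z/n_k\Z\to\Z/n_{k-1}\Z$. Now apply Lemma \ref{lem:return}. The last assertion is the usual formula for the order of a power.
\end{proof}

\subsection{Affine discrete logarithms}

The next lemma adapts \cite[Subsection 2.4]{BPW} to maps that need not be invertible.

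\begin{lemma}\label{lem:log}
Let $A(z)=az+b$ be an affine map of $\Z/s\Z$, where $a$ is represented by an integer with $2\le a\le s+1$. Let $z_0$ lie on a cycle of length $l$, and let $\fa\mid s$ and $\fbb\in\Z$. Put
\[
w=(a-1)z_0+b,\quad w'=(a-1)\fbb+b,\quad e=\gcd(w,(a-1)\fa),\quad m=(a-1)\fa/e\le s^2.
\]
Then $a^l\equiv1\pmod m$, and for $y\ge0$,
\[
A^y(z_0)\equiv\fbb\pmod{\fa}\iff e\mid w'\ \text{ and }\ a^y\equiv(w'/e)(w/e)^{-1}\pmod m.
\]
So the solutions $y$, if there are any, form one residue class modulo the divisor $\ord_m(a)$ of $l$.
\end{lemma}

\begin{proof}
The substitution $z\mapsto(a-1)z+b$ turns $A$ into multiplication by $a$, and it turns congruence modulo $\fa$ into congruence modulo $(a-1)\fa$. So the left side says that $a^yw\equiv w'\pmod{(a-1)\fa}$. Dividing by $e$ gives the equivalence. Since $m$ does not depend on $\fbb$, we may take $\fbb=z_0$ and $y=l$ to obtain $a^l\equiv1\pmod m$.
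\end{proof}

\section{Functional graphs of generalized cyclotomic mappings}

\subsection{Periodic points and CRL-lists}

Let $P$ be the set of periodic points of $f$. We call an index $i$ periodic or transient according to its behavior under $\fb$. For periodic $i$, let $\ell$ be its cycle length, let $i_t$ ($t\in\Z$) be the index $t$ steps after $i$ on its cycle, and put $U_i=\bigcup_tC_{i_t}$. If $i<d$, then $f^\ell$ acts on $C_i$ as the affine map $\cA_i=A_{i_{\ell-1}}\circ\dots\circ A_{i_0}$. Lemma \ref{lem:return}, applied to $f$ and $\fb$, gives the following.

\begin{proposition}\label{prop:crl}
A CRL-list of $f$ consists of $(0,1)$ and the pairs $(\omega^{i+dz},\ell l)$, where $(i,\ell)\ne(d,1)$ runs through a CRL-list of $\fb$, and $(z,l)$ runs through a CRL-list of $\cA_i$.\qed
\end{proposition}

For periodic $i$, let $H_i$ be the least $h\ge0$ with $f^h(U_i)=f^{h+1}(U_i)$. It depends only on the cycle of $i$, and $H_d=0$.

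\begin{lemma}\label{lem:H}
Let $i$ be periodic. Then $f^{H_i}(U_i)=P\cap U_i$ and $H_i\le\ell\mu$. Moreover,
\[
P\cap C_i=f^{H_i}(C_{i_{-H_i}})\qquad\text{and}\qquad f(P\cap C_i)=P\cap C_{i_1}.
\]
\end{lemma}

\begin{proof}
The sets $f^h(U_i)$ decrease and all contain $P\cap U_i$. The set $f^{H_i}(U_i)$ is permuted by $f$, so it equals $P\cap U_i$. The displayed formulas follow because $\fb$ permutes the $i_t$ cyclically. For the bound, let $i<d$ and $a=r_{i_0}\cdots r_{i_{\ell-1}}$. Each $f^{k\ell}(C_{i_t})$ has $s/\gcd(a^k,s)$ elements, and this number is the same for $k=\mu$ and $k=\mu+1$. So the decreasing sequence is constant from $h=\ell\mu$ on.
\end{proof}

\subsection{The iterated images of the cosets}

For $0\le j\le d$, let $\delta_j\ge0$ be least such that $i=\fb^{\,\delta_j}(j)$ is periodic, and put $k_j=\delta_j+H_i$. Then $f^{k_j}(C_j)\subseteq P$ by Lemma \ref{lem:H}.

\begin{definition}
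Let $\cF=\{f^k(C_j):0\le j\le d,\ 0\le k\le k_j\}$. Let $\cM$ be the set of all non-empty intersections of one or more members of $\cF$, and let $\Mtr=\{R\in\cM:R\not\subseteq P\}$.
\end{definition}

All members of $\cM$ are classes, by Lemma \ref{lem:class}. The family $\cF$ contains every $C_i$ and, by Lemma \ref{lem:H}, every non-empty $P\cap C_i$.

\begin{lemma}\label{lem:closed}
If $R\in\Mtr$, then $f(R)\in\cM$, and $f(R\cap P)$ is empty or lies in $\cM$.
\end{lemma}

\begin{proof}
Write $R$ as an intersection of sets $f^k(C_j)\in\cF$. None of them lies in $P$, so each has $k<k_j$, and its image is again in $\cF$. By Lemma \ref{lem:class}(2), $f(R)$ is the intersection of these images. If $R\subseteq C_i$ meets $P$, then $i$ is periodic, and Lemmas \ref{lem:class}(2) and \ref{lem:H} give $f(R\cap P)=f(R)\cap(P\cap C_{i_1})\in\cM$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $i<d$. For each $j<d$, at most $\mu+1$ values of $k\le k_j$ satisfy $f^k(C_j)\subseteq C_i$. Fewer than $(\mu+2)^d$ members of $\cM$ lie in $C_i$. Hence $|\cM|\le W$.
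\end{lemma}

\begin{proof}
If $i$ is transient, there is at most one such $k$. If $i$ is periodic, these $k$ lie between $\delta_j$ and $\delta_j+H_i\le\delta_j+\ell\mu$ and are congruent modulo $\ell$, so there are at most $\mu+1$.

For $k\le k'$, the size of $f^{k'}(C_j)$ divides that of $f^k(C_j)$, by Lemma \ref{lem:class}(1). So these two classes are nested or disjoint, by Lemma \ref{lem:class}(3). A member of $\cM$ in $C_i$ is therefore an intersection of at most one set $f^k(C_j)$ for each $j<d$. This leaves at most $\mu+2$ choices for each $j$, and the empty selection is excluded. The only member of $\cM$ in $C_d$ is $\{0\}$.
\end{proof}

\subsection{The rooted trees}

For $x\in\F_q$, let $[x]$ be the intersection of all members of $\cF$ containing $x$. For $T\in\cM$, we have $x\in T$ if and only if $[x]\subseteq T$. In particular, $x$ is periodic if and only if $[x]\subseteq P$. The \emph{block} of $R\in\cM$ is $B(R)=\{x:[x]=R\}$, which may be empty. Thus there are disjoint unions
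\begin{equation}\label{eq:blocks}
R=\bigsqcup_{R'\in\cM,\ R'\subseteq R}B(R'),\qquad R\setminus P=\bigsqcup_{R'\in\Mtr,\ R'\subseteq R}B(R').
\end{equation}
We write $\mathbf 1(\cdot)$ for the truth value, $0$ or $1$, of a statement.

\begin{theorem}\label{thm:trees}
Let $S\in\cM$ have a non-empty block, and let $x\in B(S)$.
\begin{enumerate}
\item For $R\in\Mtr$, the number $c(R,S)$ of pre-images of $x$ in $B(R)$ does not depend on $x$. These numbers are determined by the triangular system
\begin{equation}\label{eq:system}
\sum_{R'\in\Mtr,\ R'\subseteq R}c(R',S)=\frac{|R|}{|f(R)|}\,\mathbf 1\bigl(S\subseteq f(R)\bigr)-\mathbf 1\bigl(S\subseteq f(R\cap P)\bigr)\qquad(R\in\Mtr).
\end{equation}
\item The isomorphism type $\Tree(S)$ of $\Tree(x)$ does not depend on $x$. It consists of a root with $c(R,S)$ copies of $\Tree(R)$ attached, for each $R\in\Mtr$ with a non-empty block.
\end{enumerate}
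In particular, at most $W$ isomorphism types occur among the trees $\Tree(x)$, $x\in\F_q$.
\end{theorem}

\begin{proof}
Count the pre-images of $x$ in $R\setminus P$. By \eqref{eq:blocks}, their number is the left side of \eqref{eq:system}. By Lemma \ref{lem:class}(1) and the injectivity of $f$ on $P$, it is also
\[
\frac{|R|}{|f(R)|}\,\mathbf 1\bigl(x\in f(R)\bigr)-\mathbf 1\bigl(x\in f(R\cap P)\bigr).
\]
By Lemma \ref{lem:closed}, this equals the right side of \eqref{eq:system}, which does not involve $x$. The system determines $c(R,S)$ by induction on $|R|$. This proves (1).

For (2), we show by induction on the height of $\Tree(x)$ that $\Tree(x')\cong\Tree(x)$ for every $x'$ in the block of $x$. By (1), the points $x$ and $x'$ have equally many pre-images in each $B(R)$ with $R\in\Mtr$, and these are all their transient pre-images. If this number is positive, then $B(R)$ contains a point whose tree is lower than $\Tree(x)$, so all points of $B(R)$ have isomorphic trees. Hence the same trees are attached to $x$ and to $x'$, with the same multiplicities.
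\end{proof}

\subsection{The connected components}\label{ss:comp}

Let $r\in C_i$ be a non-zero periodic point with cycle length $l$. Then $\ell\mid l$, and the points of its cycle are the $f^{t+\ell y}(r)$ with $0\le t<\ell$ and $y\in\Z/(l/\ell)\Z$. Fix $t$. For a class $T\subseteq C_{i_t}$, put
\[
T^*=\{y\in\Z/(l/\ell)\Z:f^{t+\ell y}(r)\in T\}.
\]
By Lemma \ref{lem:log}, applied to $\cA_{i_t}$ and the point $f^t(r)$, the set $T^*$ is empty or is given by one congruence modulo a divisor of $l/\ell$. By Theorem \ref{thm:trees}, the tree at position $t+\ell y$ is determined by which of the sets $T^*$, for $T\in\cF$ with $T\subseteq C_{i_t}$, contain $y$.

\section{Computations and examples}

We test the method on the example of \cite[Subsection 4.2]{BPW}. There $q=256$, $d=5$, $s=51$, and $f$ equals $\omega^5x^9$, $x^3$, $x^{17}$, $\omega^3x^{34}$, $\omega^4x^9$ on $C_0,\dots,C_4$. The map $\fb$ sends $1\mapsto3\mapsto0$, $2\mapsto4\mapsto0$ and $0\mapsto0$, and $A_0,\dots,A_4$ are $9z+1$, $3z$, $17z+6$, $34z+21$, $9z+8$.

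Apply Proposition \ref{prop:lift} to $A_0$ with $p_1=3$, $p_2=17$ and $\rho_{17}=3$. The first step has $(u,v)=(0,1)$ and gives $(z_1,l_1)=(1,1)$. The second has $(u,v)=(9,3)$ and $o=8$, so $t=6,9,15$. This gives the CRL-list $\{(19,1),(28,8),(46,8)\}$.

Write $\fbb(\fa)$ for the class $z\equiv\fbb\pmod\fa$. We have $H_0=1$, and the members of $\cM$ in $C_0$ are
\[
1(3),\ \{4\},\ \{37\},\ \{49\}\qquad\text{and}\qquad\{11\},\ \{21\},\ \{38\},\ 4(17),\ 2(3),\ C_0.
\]
The first four lie in $P$. For $S=\{37\}$, the right sides of \eqref{eq:system} at the other six are $0,1,1,2,1,2$, and they vanish for all $R$ outside $C_0$. So $c(\{21\},S)=c(\{38\},S)=1$, and all other $c(R,S)$ are $0$. In the same way, $21$ has $17$ children carrying $3$ leaves each, and $38$ carries $20$ leaves. Thus $\Tree(S)$ has $1+69+21=91$ vertices, as found in \cite{BPW}.

Finally, Lemma \ref{lem:log} turns $A_0^y(28)=37$ into $75\cdot9^y\equiv99\pmod{136}$. So this tree occurs on the cycle of $28$ at the positions $y\equiv7\pmod8$.

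\section{Algorithmic complexity analysis}

\subsection{Framework and auxiliary results}\label{ss:frame}

We recall the framework of \cite[Subsection 5.1]{BPW}, and we put $L=\log q$. The mapping $f$ is given by $q$, $d$, the $a_i$ and the $r_i$. Non-zero field elements are written either as powers of an unspecified $\omega$, or as polynomials in $\omega$ over the prime field, with the minimal polynomial of $\omega$ known. Classical work is counted in bit operations, and a memory access costs the bit length of its address. There are four kinds of queries.
\begin{itemize}
\item fdl: a discrete logarithm in $\F_q$. We need only the base $\omega$.
\item mdl: for units $x,z$ modulo $m<q^2$, the least $y\ge0$ with $x^y\equiv z$ (or $\infty$ if there is none), modulo $m$ and modulo each maximal prime power dividing $m$.
\item mord: for a unit $x$ modulo $m<q^2$, its order modulo the same numbers.
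\item prt: for $m<q$, the maximal odd prime powers $p^v$ dividing $m$, each with $p$, $v$ and a primitive root.
\end{itemize}
A ($q$-bounded) \emph{query complexity} is a $5$-tuple bounding the number of bit operations and the numbers of queries of these four kinds, in this order. A ($q$-bounded) \emph{Las Vegas dual complexity} is a triple that refers to an algorithm without queries whose answer is always correct. It bounds the expected numbers of bit operations, of elementary quantum gates, and of conversions between $O(L)$-bit strings and qubit registers. Constant factors are ignored.

We now describe the table of trees. The \emph{sign tuple} of a point with respect to a list of classes records which entries contain the point. We apply $f$ to a list entry by entry. For $i<d$, define the list $\cR_i$ recursively: for each transient $j$ with $\fb(j)=i$, it contains the entries of $f(\cR_j)$ followed by $f(C_j)$.
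\begin{itemize}
\item For transient $i$, put $\cZ_i=\cR_i$. For $x\in C_i$, let $\vec\nu(x)$ be the sign tuple of $x$ with respect to $\cR_i$.
\item For periodic $i<d$, put $\cZ_i=(\cX_{i,-1},\cX_{i,0},\dots,\cX_{i,H_i})$, where
\[
\cX_{i,-1}=\bigl(f^h(C_{i_{-h}})\bigr)_{1\le h\le H_i},\qquad \cX_{i,h}=f^h(\cR_{i_{-h}})\quad(0\le h\le H_i).
\]
For $x\in C_i$, let $\fh(x)$ be the number of entries of $\cX_{i,-1}$ that contain $x$. Let $\vec\nu(x)$ be the sign tuple of $x$ with respect to the concatenation of $\cX_{i,0},\dots,\cX_{i,\fh(x)}$.
\end{itemize}

\begin{definition}\label{def:register}
A \emph{partition-tree register} of $f$ consists of the following data.
\begin{enumerate}
\item The $\cZ_i$ for $i<d$, with each class written as a congruence.
\item A \emph{recursive tree description list} $\fD_0,\dots,\fD_N$ for the distinct isomorphism types $\fI_0,\dots,\fI_N$ of the trees $\Tree(x)$, $x\in\F_q$. Here $\fD_n$ lists, by increasing $m$, the pairs $(m,k)$ such that exactly $k\ge1$ copies of $\fI_m$ are attached to the root of $\fI_n$. Only indices $m<n$ may occur.
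\item For each $n$, the truth value $S_{n,d}$ of $\Tree(0)\cong\fI_n$, and the lexicographically sorted sets
\begin{align*}
S_{n,i}&=\{\vec\nu(x):x\in C_i,\ \Tree(x)\cong\fI_n\}&&(i\text{ transient}),\\
S_{n,i,h}&=\{\vec\nu(x):x\in C_i,\ \fh(x)=h,\ \Tree(x)\cong\fI_n\}&&(i<d\text{ periodic},\ 0\le h\le H_i).
\end{align*}
\end{enumerate}
\end{definition}

This is \cite[Definition 5.1.2]{BPW}, written in terms of classes. By \eqref{eq:image}, the operator $\lambda$ used there replaces each class by its image, and the operator $\mathfrak P'$ also appends the image of the whole coset. The congruence $\theta_{i,h}$ used there defines $f^h(C_{i_{-h}})$. The number $H_i$ is defined there as the largest pre-period in $U_i$, which agrees with our definition by Lemma \ref{lem:H}. The next lemma and Theorem \ref{thm:trees} show that a register determines the tree of every point.

\begin{lemma}\label{lem:signs}
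Let $i<d$. Together with $C_i$, the classes in $\cZ_i$ are exactly the $f^k(C_j)\subseteq C_i$ with $k\le k_j$, each pair $(j,k)$ being listed once. For $x\in C_i$, the tuple $\vec\nu(x)$, along with $\fh(x)$ if $i$ is periodic, determines $[x]$ and is determined by it.
\end{lemma}

\begin{proof}
By induction, $\cR_i$ lists the $f^k(C_j)$ with $k\ge1$ for which $\fb^{\,k}(j)=i$ and $j,\fb(j),\dots,\fb^{\,k-1}(j)$ are transient. This settles the case of transient $i$. Let $i$ be periodic. Then $\cX_{i,h}$ accounts for the transient $j$ with $k=\delta_j+h$, while $C_i$ and $\cX_{i,-1}$ account for the periodic $j$. The entries of $\cX_{i,-1}$ form a decreasing chain, and for $h\ge1$ the $h$-th of them contains every entry of $\cX_{i,h}$. So $x$ lies in exactly the first $\fh(x)$ entries of $\cX_{i,-1}$, and in no entry of $\cX_{i,h}$ with $h>\fh(x)$. Thus $\fh(x)$ and $\vec\nu(x)$ record exactly which members of $\cF$ contain $x$.
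\end{proof}

The three problems of \cite{BPW} are the following.
\begin{itemize}
\item Problem 1: Given $f$, compute a compact parametrization of a CRL-list of $f$.
\item Problem 2: Given $f$, compute a partition-tree register of $f$.
\item Problem 3: Given $f$, a register, and a periodic point $r$ with its cycle length $l$, compute a compact description of the cyclic sequence of trees along the cycle of $r$.
\end{itemize}
The word ``compact'' is left informal in \cite{BPW}, so we specify our outputs. In Problem 1 we give a bijection from a set of integer tuples onto a CRL-list. As in \cite{BPW}, each entry of a tuple ranges over an interval determined by the earlier entries, and the intervals and the bijection are given by explicit formulas. Our formulas are recursive rather than in closed form. They can be evaluated at any tuple in $O(L^{2+o(1)})$ bit operations, without queries. In Problem 3 we use the format of \cite{BPW}. For $r=0$ the output is the description of $\Tree(0)$. Otherwise it gives, for each $t<\ell$, a list of residue classes in $\Z/(l/\ell)\Z$ and sets $\overline S_{n,t}$, such that $\Tree(f^{t+\ell y}(r))\cong\fI_n$ if and only if the sign tuple of $y$ lies in $\overline S_{n,t}$.

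\begin{theorem}\label{thm:main}
Let $L=\log q$ and $W=d(\mu+2)^d$.
\begin{enumerate}
\item Problem 1 has query complexity $(dL^{2+o(1)},d,0,d,1)$ and Las Vegas dual complexity
\[
(dL^{7+o(1)},\ dL^{3+o(1)},\ dL).
\]
\item Problem 2 has query complexity $(W^3L^{1+o(1)},d,0,0,0)$ and Las Vegas dual complexity
\[
(W^3L^{1+o(1)}+dL^{3+o(1)},\ dL^{3+o(1)},\ dL).
\]
The register has at most $\min\{W,q\}$ tree descriptions. Each consists of at most $\min\{W,q\}$ pairs, and each pair has $O(L)$ bits.
\item Problem 3 has query complexity $(d^2\mu L^{1+o(1)}+d\mu WL,\,d,\,d^2\mu,\,d^2\mu,\,0)$ and Las Vegas dual complexity
\[
(d^2\mu L^{7+o(1)}+d\mu WL,\ d^2\mu L^{3+o(1)},\ d^2\mu L).
\]
\end{enumerate}
For fixed $d$, all these bounds are polynomial in $\log q$.
\end{theorem}

\begin{corollary}[{\cite[Theorem 5.1.9]{BPW}}]\label{cor:BPW}
Put
\[
E_1=d^2\log^2d+d^2L^{1+o(1)},\quad E_2=d^3\mu\,2^{(3d^2+d)\mu+2d}L^{1+o(1)},\quad E_3=d^3\mu\,2^{d^2\mu+d}L.
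\]
Problems 1, 2 and 3 have, respectively, the query and Las Vegas dual complexities
\[
\begin{array}{ll}
(E_1+dL^{2+o(1)},d,dL,d,1),&(E_1+dL^{8+o(1)},dL^{4+o(1)},dL^2);\\[2pt]
(E_2,d,0,0,0),&(E_2+dL^{3+o(1)},dL^{3+o(1)},dL);\\[2pt]
(dL^{2+o(1)}+d^3\mu L^{1+o(1)}+E_3,d,d^3\mu,d^3\mu,0),&(d^3\mu L^{7+o(1)}+E_3,d^3\mu L^{3+o(1)},d^3\mu L).
\end{array}
\]
In Problem 2, the list of descriptions and each description have length $O(\min\{d2^{d^2\mu+d},q\})$, and each pair has $O(L)$ bits.
\end{corollary}

\begin{proof}
From $\mu+2\le2^{\mu+1}$ we get $W\le d2^{d\mu+d}\le d2^{d^2\mu+d}$. From $\mu\ge1$ we get $3d\mu+3d\le(3d^2+d)\mu+2d$. So each bound in Theorem \ref{thm:main} is at most a constant times the corresponding bound here.
\end{proof}

We use the following published results. An \emph{operation} is a memory access with an $O(L)$-bit address, or an addition, comparison, multiplication, division with remainder or extended gcd of $O(L)$-bit integers. A \emph{run} for a modulus $m$ uses $O(\log^{2+o(1)}m)$ gates, as many bit operations, and $O(1)$ conversions.
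\begin{enumerate}
\item[(A)] An operation, or a multiplication in $\F_q$, costs $O(L^{1+o(1)})$ bit operations \cite{GG}.
\item[(B)] Primality of $m$ can be decided deterministically in $O(\log^{6+o(1)}m)$ bit operations \cite{LP}.
\item[(C)] If $m>1$ is odd and not a prime power, a proper factor can be found in an expected number of $O(1)$ runs (\cite[Section 5]{Shor}, \cite[Section 7.3]{KLM}, with fast arithmetic).
\item[(D)] Given an element $x$ of $\F_m^*$ or $(\Z/m\Z)^*$, its order, and $z\in\langle x\rangle$, one can find $\log_xz$ in an expected number of $O(\log m)$ runs (\cite[Section 6]{Shor}, \cite[Section 7.4 and Appendix A.2]{KLM}, with fast arithmetic).
\end{enumerate}
The answers in (C) and (D) can be checked, so these are Las Vegas algorithms.

\begin{lemma}\label{lem:LV}
An fdl query to the base $\omega$ has Las Vegas dual complexity $(L^{3+o(1)},L^{3+o(1)},L)$. Each of the other queries has Las Vegas dual complexity $(L^{7+o(1)},L^{3+o(1)},L)$.
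\end{lemma}

\begin{proof}
The first claim is (D). For the second, we begin by factoring $m$. Remove the factors $2$. Then repeatedly recognize a remaining factor as a prime by (B), or as a perfect power by bisection, or split it by (C). There are $O(\log m)$ rounds, so this costs $(\log^{7+o(1)}m,\log^{3+o(1)}m,\log m)$.

For each maximal odd prime power $n=p^v$ dividing $m$, factor $p-1$ in the same way. Draw random residues modulo $n$, using Hadamard gates, until one has order $\phi(n)$. A residue is tested by raising it to the powers $\phi(n)/p'$ for the primes $p'\mid\phi(n)$. Since $\phi(k)/k\ge1/(1+\log_2k)$ for all $k$, the expected number of trials is $O(\log n)$. This answers a prt query.

These primitive roots, along with $-1$ and $5$ if $4\mid m$, decompose $(\Z/m\Z)^*$ into cyclic factors of known orders. Find the coordinates of $x$ and $z$ by (D); the exponent of $-1$ is read off modulo $4$. Now $x^y=z$ is a system of $O(\log m)$ linear congruences in $y$, which the Euclidean algorithm solves or shows to be unsolvable. The case $z=1$ gives the order of $x$, and the subsystems give the answers for the prime powers.

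The work for one prime power $n$ is within $(\log^{7+o(1)}n,\log^{3+o(1)}n,\log n)$, and the numbers $\log n$ add up to at most $\log m\le2L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:LV}, it is enough to prove the query complexities and the size bounds. Each algorithm begins by computing $\fb$ and the $A_i$ from \eqref{eq:affine}, and the cycles of $\fb$ by following its arcs. This takes at most $d$ fdl queries and $O(d)$ operations.

A class is stored as a triple $(i,\fa,\fbb)$. Its size, its image, and its intersection with or inclusion in another class take $O(1)$ operations, by \eqref{eq:image} and the Chinese Remainder Theorem. There are at most $q^2$ classes, so all addresses below have $O(L)$ bits.

\subsubsection{Proof of statement (1)}

One prt query for $s$ gives the odd primes $p\mid s$, their exponents and the $\rho_p$. The power of $2$ is read from the binary digits of $s$. For one index $i<d$ on each cycle of $\fb$, compute $\cA_i(z)=az+b$; this takes $O(d)$ operations in all. Form the product of the primes $p\mid s$ with $p\nmid a$, which takes $O(L)$ operations. One mord query modulo this product gives all the orders $\ord_p(a)$.

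Output the recursion of Proposition \ref{prop:lift} with these constants, followed by the map of Proposition \ref{prop:crl}. For each cycle of $\fb$, there are $K=O(L)$ steps, each written with $O(L)$ bits. The total cost is $(dL^{2+o(1)},d,0,d,1)$.

To evaluate the formulas at a tuple, keep the affine map $\cA_i^{l_k}$ modulo $s$ along with $(z_k,l_k)$. Step $k$ raises it to a power $\lambda\le p_k$ and possibly computes $\rho_{p_k}^{\,j_k}$. By repeated squaring, this takes $O(\log p_k)$ operations. Hence all steps together take $O(L)$ operations, as claimed.

\subsubsection{Proof of statement (2)}

We show that $O(W^3)$ operations suffice.
\begin{enumerate}
\item For each cycle of $\fb$, apply $f$ to the $\ell$ classes that make up $f^h(U_i)$ until they no longer change. This gives $H_i$ and the classes $P\cap C_i$. Then build the $\cZ_i$, in which each entry is the image of a class already known. By Lemmas \ref{lem:count} and \ref{lem:signs}, there are at most $d^2(\mu+1)\le W$ entries. By Lemma \ref{lem:H}, this step takes $O(d^2\mu)$ operations.
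\item Start from $C_0,\dots,C_d$. Intersect each entry of the $\cZ_i$ in turn with all classes found so far, and keep the results that are non-empty and new. This gives $\cM$, by Lemma \ref{lem:signs}. It takes $O(W^3)$ operations, since $|\cM|\le W$. Sort $\cM$ by size.
\item Compute the numbers $|B(R)|$ in this order from the first formula in \eqref{eq:blocks}. For each $S$ with $B(S)\ne\emptyset$, solve \eqref{eq:system} in the same order. Each of these systems takes $O(W^2)$ operations on integers of size at most $q$.
\item Repeatedly choose an untreated $S$ with $B(S)\neq\emptyset$ such that all $R$ with $c(R,S)>0$ have been treated. Such an $S$ exists, since any untreated one whose tree has least height qualifies. By Theorem \ref{thm:trees}(2), the multiplicity of $\fI_m$ at the root of $\Tree(S)$ is the sum of the $c(R,S)$ with $\Tree(R)=\fI_m$. Compare the resulting description with the earlier ones, append it if it is new, and record its index $n(S)$. Equal descriptions correspond exactly to isomorphic trees. Each round takes $O(W^2)$ operations.
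\item For each $S\subseteq C_i$ with $B(S)\ne\emptyset$ and $i<d$, test which entries of $\cZ_i$ contain $S$. This gives the common value of $\vec\nu$, and of $\fh$ if $i$ is periodic, on $B(S)$. Enter the tuple in $S_{n(S),i}$ or $S_{n(S),i,\fh}$, and set $S_{n,d}$ true exactly for $n=n(\{0\})$. There are $O(Wd^2\mu)$ sets, which hold at most $W$ tuples in all, each of length $O(d\mu)$. Creating and sorting them takes $O(W^3)$ operations.
\end{enumerate}
The result is a register. There are at most $\min\{W,q\}$ tree types, by Theorem \ref{thm:trees} and because each belongs to some vertex. A description mentions each type at most once, with a multiplicity of at most $q$. This gives the size bounds.

\subsubsection{Proof of statement (3)}

If $r=0$, find the $n$ for which $S_{n,d}$ is true and copy $\fD_n$. This takes $O(WL)$ bit operations.

Otherwise, one more fdl query locates $r$ in some $C_i$. Compute the points $f^t(r)$ and the maps $\cA_{i_t}$ for $0\le t<\ell$, using $O(d^2)$ operations. Fix $t$ and put $H=H_i$. For each of the at most $d(\mu+1)$ entries $T$ of $\cX_{i_t,0},\dots,\cX_{i_t,H}$, compute the set $T^*$ of Subsection \ref{ss:comp} by Lemma \ref{lem:log}. If $e\nmid w'$, or if $w'/e$ is not a unit modulo $m$, then $T^*$ is empty. Otherwise one mdl query and one mord query, with modulus $m\le s^2<q^2$, determine $T^*$. For all $t$ together, this takes $O(d^2\mu)$ operations and queries.

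Every periodic point of $C_{i_t}$ has $\fh$-value $H$. So by Lemma \ref{lem:signs} and Theorem \ref{thm:trees}, we have $\Tree(f^{t+\ell y}(r))\cong\fI_n$ if and only if the sign tuple of $y$ with respect to the sets $T^*$ lies in $S_{n,i_t,H}$. Output the non-empty $T^*$. To obtain $\overline S_{n,t}$ from $S_{n,i_t,H}$, discard the tuples that assert membership in an empty $T^*$, and delete those coordinates from the other tuples.

For fixed $t$, this is one pass through at most $W$ sets. By Lemmas \ref{lem:count} and \ref{lem:signs}, these hold at most $W/d$ tuples in all, each of length $O(d\mu)$. So the pass takes $O(\mu W)$ memory accesses and comparisons, each costing $O(L)$ bit operations. Summing over $t$ gives $O(d\mu WL)$. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Open problems}

Our method does not decide whether two descriptions produced for Problem 3 represent isomorphic components, a question raised in \cite[Subsection 6.2]{BPW}. The dependence of our bounds on $d$ suggests two further problems.

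\begin{problem}
Determine, in terms of $d$ and $\mu$, the largest possible number of isomorphism types among the trees $\Tree(x)$. How close is it to $d(\mu+2)^d$?
\end{problem}

\begin{problem}
Given $f$ and $x,x'\in\F_q$, can one decide whether $\Tree(x)\cong\Tree(x')$ with a query complexity that is polynomial in $d$ and $\log q$ together?
\end{problem}

\section*{Appendix: Overview of notation}

\begin{center}
\begin{tabular}{|l|l|}\hline
$s$, $\mu$, $L$, $W$&$(q-1)/d$, the largest prime exponent in $q-1$, $\log q$, $d(\mu+2)^d$\\ \hline
$\fb$, $A_i$, $\cA_i$&the map on indices, the affine map on $C_i$, the return map to $C_i$\\ \hline
$P$, $U_i$, $H_i$&the periodic points, the union of the $C_{i_t}$, the largest pre-period in $U_i$\\ \hline
$\cF$, $\cM$, $\Mtr$&the sets $f^k(C_j)$ with $k\le k_j$, their intersections, those not inside $P$\\ \hline
$[x]$, $B(R)$&the least member of $\cM$ containing $x$, the set of $x$ with $[x]=R$\\ \hline
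$c(R,S)$&the number of pre-images in $B(R)$ of a point of $B(S)$\\ \hline
\end{tabular}
\end{center}

\end{document}
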